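\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\HH}{\mathrm{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Elementary enumeration of HGRs]{An elementary enumeration of Haar graphical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan, Spiga and Xia proved that almost all Haar graphs of a finite group have the smallest possible automorphism group. Their proof depends on the Classification of Finite Simple Groups. We give a short self-contained proof, in which an automorphism is recovered from a small random sample of the vertices and of the group. The proof also improves the bound: for a group of order $n$, the number of exceptional connection sets is at most $2^{7n/8+o(n)}$ in the nonabelian case and at most $2^{3n/4+o(n)}$ in the abelian case, and both constants are best possible. As a corollary, we obtain an elementary proof of the Babai--Godsil conjecture on Cayley digraphs.

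\textit{Key words:} Haar graph; Cayley digraph; automorphism group; asymptotic enumeration; probabilistic method

\textit{MSC2020:} 20B25, 05E18, 05C30
\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

Let $G$ be a finite group and let $S\subseteq G$. Take two disjoint copies $G_+=\{g_+\mid g\in G\}$ and $G_-=\{g_-\mid g\in G\}$ of $G$. The \emph{Haar graph} $\HH(G,S)$ is the bipartite graph with parts $G_+$ and $G_-$ in which $x_+$ is joined to $y_-$ exactly when $yx^{-1}\in S$. The name goes back to~\cite{HMP2002}. Right multiplication on both parts makes $G$ a semiregular subgroup of $\Aut^+(\HH(G,S))$, the group of automorphisms that stabilize each part.

When $G$ is the whole automorphism group, $\HH(G,S)$ is a \emph{Haar graphical representation} (HGR) of $G$. This never happens for abelian $G$, because the involution $\iota\colon g_\pm\mapsto(g^{-1})_\mp$ is then an automorphism as well, so that the automorphism group contains $G\rtimes\langle\iota\rangle$. Morris and Spiga~\cite{MS2024} showed that all but finitely many nonabelian finite groups have an HGR. Gan, Spiga and Xia~\cite[Theorem~1.2]{GSX} went on to show that further automorphisms are rare.

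\begin{theorem}[Gan--Spiga--Xia]\label{THM1}
Let $G$ be a group of order $n\geq2$, let $0<\varepsilon\leq0.1$, and put
\[
f_\varepsilon(n)=\frac{n^{0.5-\varepsilon}}{24(\log_2n)^{2.5}}-\frac{3\log_2^2n}{4}-15.
\]
\begin{enumerate}[{\rm(a)}]
\item For nonabelian $G$, fewer than $2^{n-f_\varepsilon(n)}$ subsets $S$ of $G$ satisfy $\Aut(\HH(G,S))\not\cong G$.
\item For abelian $G$, fewer than $2^{n-f_\varepsilon(n)-1}$ subsets $S$ of $G$ satisfy $\Aut(\HH(G,S))\not\cong G\rtimes\langle\iota\rangle$.
\end{enumerate}
\end{theorem}

The statement in~\cite{GSX} also involves a threshold $n_\varepsilon$ for the order of $G$, which we shall not need. The proof there studies minimal overgroups of $G$. It uses Lubotzky's enumeration of finite groups with few generators, several reductions along normal subgroups, and an analysis of the eight O'Nan--Scott types of primitive groups that rests on the Classification of Finite Simple Groups.

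We prove Theorem~\ref{THM1} using no group theory beyond Lagrange's theorem. In fact, we obtain the following stronger result.

\begin{theorem}\label{THM2}
Let $G$ be a group of order $n$, and put $\eta(n)=25n^{2/3}\log_2^2(3n)$.
\begin{enumerate}[{\rm(a)}]
\item\label{THM2.1} For nonabelian $G$, fewer than $2^{7n/8+\eta(n)}$ subsets $S$ of $G$ satisfy $\Aut(\HH(G,S))\neq G$.
\item\label{THM2.2} For abelian $G$, fewer than $2^{3n/4+\eta(n)}$ subsets $S$ of $G$ satisfy $\Aut(\HH(G,S))\neq G\rtimes\langle\iota\rangle$.
\item\label{THM2.3} For every $G$, fewer than $2^{3n/4+\eta(n)}$ subsets $S$ of $G$ satisfy $\Aut^+(\HH(G,S))\neq G$.
\end{enumerate}
\end{theorem}

Thus the proportion of exceptional subsets is exponentially small in $n$. Neither $7/8$ nor $3/4$ can be lowered (see Remark~\ref{RMK}).

These questions have their origin in the study of Cayley digraphs. The \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and an arc from $x$ to $y$ whenever $yx^{-1}\in S$. It is a \emph{digraphical regular representation} (DRR) if its only automorphisms are the right multiplications. The conjecture of Babai and Godsil~\cite{BG1982} that almost all Cayley digraphs are DRRs was proved by Morris and Spiga~\cite{MS2021}, and its undirected analogue by Xia and Zheng~\cite{XZ2023}. More recently, Su and Xia~\cite{SX2026} proved that almost all vertex-transitive digraphs of order $n$ are Cayley digraphs, the proportion of exceptions being at most $2^{-n/4+o(n)}$. All three works rely on the Classification.

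An automorphism of $\Cay(G,S)$, applied to $G_+$ and $G_-$ simultaneously, is an element of $\Aut^+(\HH(G,S))$. Hence, as in~\cite{GSX}, the enumeration of Haar graphs carries over to Cayley digraphs, and Theorem~\ref{THM2}\eqref{THM2.3} gives an elementary proof of the Babai--Godsil conjecture.

\begin{corollary}\label{CORO}
A group $G$ of order $n$ has fewer than $2^{3n/4+\eta(n)}$ subsets $S$ for which $\Cay(G,S)$ is not a DRR.
\end{corollary}

Our proof is a union bound over single permutations. One unwanted permutation preserves at most $2^{7n/8}$ Haar graphs of $G$, but there are far too many permutations to sum over all of them. The key point is that, once a few subsets $S$ are discarded, only $2^{o(n)}$ permutations occur as automorphisms respecting the bipartition, over all the remaining Haar graphs together.

Several ingredients have precedents. A union bound over small overgroups of $G$ appears in~\cite{MS2021} and~\cite[Proposition~3.6]{GSX}. Our Lemma~\ref{LEM1} is a version for one permutation of~\cite[Lemma~3.1]{MS2021} and~\cite[Lemmas~2.14 and~5.3]{GSX}, and its second part adapts the classical fact that an automorphism of a nonabelian group inverts at most three quarters of the elements (see~\cite{LM1972}). The use of a small random set to tell vertices apart is due to Babai~\cite{Babai1980,Babai1981}, and counting by means of short fingerprints is familiar from the work of Kleitman and Winston~\cite{KW1982}. What we add is to sample the connection set along with the vertices, so that an automorphism can be recovered without knowing the graph. No result of these papers is used in our proofs.

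Section~\ref{SEC2} fixes notation and treats a single permutation. Section~\ref{SEC3} contains the sampling argument, and the two theorems are deduced in Section~\ref{SEC4}.

\section{Preliminaries}\label{SEC2}

Throughout, $G$ is a group of order $n$, and $\sqcup$ denotes disjoint union. For a real number $r\geq0$, a set of size $m$ has at most $(m+1)^r$ subsets of size at most $r$, since such a subset can be written as a list of length $\lfloor r\rfloor$ padded with blanks.

\subsection{Haar graphs and labels}

\begin{notation}
Let $V=G_+\sqcup G_-$. Two vertices are \emph{opposite} if they lie in different parts. The \emph{label} of a pair of opposite vertices is
\[
\lambda(x_+,y_-)=\lambda(y_-,x_+)=yx^{-1}.
\]
Let $W$ be the group of permutations of $V$ that stabilize or interchange the two parts, and let $W^+$ be the subgroup stabilizing each part. We identify $g\in G$ with the element $x_\pm\mapsto(xg)_\pm$ of $W^+$.
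\end{notation}

The edges of $\HH(G,S)$ are the opposite pairs with label in $S$. For each vertex $u$, distinct vertices $v$ opposite to $u$ give distinct labels $\lambda(u,v)$. Writing $N(u)$ for the neighbourhood of $u$ in $\HH(G,S)$, we have
\begin{equation}\label{eq1}
N(x_+)=(Sx)_-\quad\text{and}\quad N(x_-)=(S^{-1}x)_+.
\end{equation}

\subsection{Haar graphs with a prescribed automorphism}

\begin{lemma}\label{LEM1}
Let $\sigma\in W\setminus G$. The number of subsets $S$ of $G$ with $\sigma\in\Aut(\HH(G,S))$ is
\begin{enumerate}[{\rm(a)}]
\item\label{LEM1.1} at most $2^{3n/4}$ if $\sigma\in W^+$;
\item\label{LEM1.2} at most $2^{7n/8}$ if $\sigma\notin W^+$ and $G$ is nonabelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a graph on $G$ by joining $\lambda(u,v)$ to $\lambda(u^\sigma,v^\sigma)$ for all opposite $u$ and $v$ for which these two labels differ. If $\sigma\in\Aut(\HH(G,S))$, then $S$ is a union of components of this graph. There are at most $(n+|T|)/2$ components, where $T$ is the set of isolated vertices. So it suffices to show that $|T|\leq n/2$ in~\eqref{LEM1.1} and $|T|\leq3n/4$ in~\eqref{LEM1.2}. Note that $\sigma$ preserves the label $zx^{-1}$ of the pair $\{x_+,z_-\}$ whenever $z\in Tx$.

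\eqref{LEM1.1} Write $(x_+)^\sigma=\alpha(x)_+$ and $(z_-)^\sigma=\beta(z)_-$. For $z\in Tx$ we have $\beta(z)\alpha(x)^{-1}=zx^{-1}$, that is,
\begin{equation}\label{eq2}
x^{-1}\alpha(x)=z^{-1}\beta(z).
\end{equation}
Suppose that $|T|>n/2$, and let $g=\alpha(1)$. For each $x\in G$ there exists $z\in T\cap Tx$, and applying~\eqref{eq2} to $x$ and to $1$ gives $\alpha(x)=xg$. Since every $z\in G$ lies in some $Tx$, it then follows from~\eqref{eq2} that $\beta(z)=zg$. Thus $\sigma=g\in G$, a contradiction.

\eqref{LEM1.2} Write $(x_+)^\sigma=\alpha(x)_-$ and $(z_-)^\sigma=\beta(z)_+$, and fix a noncentral element $x$ of $G$. For $z\in T\cap Tx$ we have $\alpha(x)\beta(z)^{-1}=zx^{-1}$ and $\alpha(1)\beta(z)^{-1}=z$, whence
\[
zx^{-1}z^{-1}=\alpha(x)\alpha(1)^{-1}.
\]
The right-hand side does not depend on $z$, so $T\cap Tx$ lies in one left coset of the proper subgroup $\mathbf{C}_G(x)$. Therefore $2|T|-n\leq|T\cap Tx|\leq n/2$, which gives $|T|\leq3n/4$.
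\end{proof}

\section{Strategy to prove Theorem~\ref{THM2}}\label{SEC3}

We first discard the subsets $S$ for which two vertices have nearly the same neighbourhood, and then count the automorphisms arising from the other subsets. Put
\[
\ell=\log_2(3n),\qquad d=\frac{n}{8\ell},\qquad p=\frac{2\ell}{n^{1/3}}.
\]
In this section we assume that $n\geq8\ell^3$. Then $n\geq8$, $\ell>2$, $d>1$, $p\leq1$ and $p^3d=\ell^2$.

\subsection{Separated subsets}

\begin{definition}
A subset $S$ of $G$ is \emph{separated} if $|N(u)\setminus N(v)|\geq d$ for any two distinct vertices $u$ and $v$ in the same part of $\HH(G,S)$.
\end{definition}

\begin{lemma}\label{LEM2}
At most $2n\cdot2^{3n/4}$ subsets of $G$ are not separated.
\end{lemma}

\begin{proof}
If $S$ is not separated, then by~\eqref{eq1} there are $A\in\{S,S^{-1}\}$ and $g\in G\setminus\{1\}$ with $|A\setminus Ag|<d$. As $|A|=|Ag|$, the symmetric difference $D$ of $A$ and $Ag$ has size less than $2d$. There are fewer than $n$ choices for $g$, and at most $(n+1)^{2d}\leq2^{2d\ell}=2^{n/4}$ choices for $D$. Now $zg\in D$ if and only if exactly one of $z$ and $zg$ lies in $A$. Hence, given $g$ and $D$, the set $A$ is determined by its intersection with a fixed transversal of the left cosets of $\langle g\rangle$. This leaves at most $2^{n/2}$ choices for $A$, and then at most two for $S$.
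\end{proof}

\begin{lemma}\label{LEM3}
If $S$ is separated and $\Aut^+(\HH(G,S))=G$, then $\Aut(\HH(G,S))\leq W$.
\end{lemma}

\begin{proof}
Since $|S|\geq d>1$, there are distinct $s,t\in S$. The component $C$ of $\HH(G,S)$ containing $1_+$ contains $s_-$ and $t_-$, and so is stabilized by $s^{-1}t$. The permutation that acts as $s^{-1}t$ on $C$ and trivially on $V\setminus C$ is a non-identity element of $\Aut^+(\HH(G,S))=G$. It therefore has no fixed point, which means that $C=V$. Thus $\HH(G,S)$ is connected, and its bipartition is unique.
\end{proof}

\subsection{Recovering an automorphism from a sample}

Let $\mathcal{F}$ be the set of $\sigma\in W$ such that $\sigma\in\Aut(\HH(G,S))$ for at least one separated subset $S$ of $G$.

\begin{proposition}\label{PROP}
We have $|\mathcal{F}|\leq2^{24n^{2/3}\ell^2}$.
\end{proposition}

\begin{proof}
Let $\sigma\in\mathcal{F}$, and fix a separated $S$ with $\sigma\in\Aut(\HH(G,S))$. For a subset $X$ of $V\sqcup G$, put
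\[
B=X\cap V,\qquad P=X\cap S,\qquad Q=X\cap(G\setminus S).
\]
Say that $(u,w)\in V\times V$ is \emph{ruled out} if there is $b\in B$ such that $b$ is opposite to $u$, $b^\sigma$ is opposite to $w$, and
\[
\lambda(u,b)\in P\quad\text{and}\quad\lambda(w,b^\sigma)\in Q.
\]
Whether this happens can be read from the triple $(\sigma|_B,P,Q)$ alone. A pair $(u,u^\sigma)$ is never ruled out, because $\sigma$ maps edges to edges. Call $(u,w)$ \emph{false} if $w=v^\sigma$ for some $v\neq u$ in the same part as $u$. We claim that there is a set $X$ with $|X|\leq6pn$ for which every false pair is ruled out.

Put each of the $3n$ elements of $V\sqcup G$ into $X$ independently with probability $p$, and consider a false pair $(u,w)$ with $w=v^\sigma$. Each $b\in N(u)\setminus N(v)$ satisfies $\lambda(u,b)\in S$ and $\lambda(w,b^\sigma)\in G\setminus S$. So $(u,w)$ is ruled out as soon as $X$ contains one of the sets
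\[
\{b,\,\lambda(u,b),\,\lambda(w,b^\sigma)\},\qquad b\in N(u)\setminus N(v).
\]
There are at least $d$ of these $3$-element sets. They are pairwise disjoint, since each of the three entries is an injective function of $b$, and the entries lie in the disjoint sets $V$, $S$ and $G\setminus S$ respectively. Hence the probability that $(u,w)$ is not ruled out is at most
\[
(1-p^3)^d\leq e^{-p^3d}=e^{-\ell^2}<2^{-2\ell}=\frac{1}{9n^2}.
\]
There are $2n(n-1)$ false pairs, so with probability greater than $7/9$ all of them are ruled out. By Markov's inequality, $|X|\leq6pn$ with probability at least $1/2$. The claim follows.

For $X$ as in the claim, the triple $(\sigma|_B,P,Q)$ determines $\sigma$. Indeed, $B$ is non-empty because some pair is ruled out, and so $\sigma|_B$ shows whether $\sigma$ interchanges the parts. For each $u\in V$ we thus know the part containing $u^\sigma$, and $u^\sigma$ is the only vertex $w$ of that part for which $(u,w)$ is not ruled out.

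Finally, regard $\sigma|_B$ as the set $\{(b,b^\sigma)\mid b\in B\}$. The triple is then a subset of $(V\times V)\sqcup G\sqcup G$ of size $|X|\leq6pn$. Consequently,
\[
|\mathcal{F}|\leq(4n^2+2n+1)^{6pn}\leq(3n)^{12pn}=2^{24n^{2/3}\ell^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{THM1} and~\ref{THM2}}\label{SEC4}

\begin{proof}[Proof of Theorem~$\ref{THM2}$]
If $n<8\ell^3$, then $\eta(n)>2\ell n^{2/3}>n$ and there is nothing to prove. Assume that $n\geq8\ell^3$. Proposition~\ref{PROP} gives
\begin{equation}\label{eq3}
2n+|\mathcal{F}|\leq2\cdot2^{24n^{2/3}\ell^2}<2^{\eta(n)}.
\end{equation}

Let $\mathcal{X}$ be the set of $S\subseteq G$ such that $S$ is not separated or $\Aut^+(\HH(G,S))\neq G$. For each separated $S\in\mathcal{X}$, the graph $\HH(G,S)$ has an automorphism in $(\mathcal{F}\cap W^+)\setminus G$. By Lemma~\ref{LEM2}, Lemma~\ref{LEM1}\eqref{LEM1.1} and~\eqref{eq3},
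\[
|\mathcal{X}|\leq(2n+|\mathcal{F}|)\,2^{3n/4}<2^{3n/4+\eta(n)}.
\]
This proves~\eqref{THM2.3}. If $S\notin\mathcal{X}$, then Lemma~\ref{LEM3} shows that $G$ has index at most $2$ in $\Aut(\HH(G,S))$. For abelian $G$ this forces $\Aut(\HH(G,S))=G\rtimes\langle\iota\rangle$, and~\eqref{THM2.2} follows.

Now let $G$ be nonabelian. If $S$ is separated and $\Aut(\HH(G,S))\neq G$, then $\HH(G,S)$ has an automorphism in $\mathcal{F}\setminus G$: this is clear when $\Aut^+(\HH(G,S))\neq G$, and follows from Lemma~\ref{LEM3} otherwise. By Lemmas~\ref{LEM2} and~\ref{LEM1}, at most $(2n+|\mathcal{F}|)\,2^{7n/8}$ subsets $S$ satisfy $\Aut(\HH(G,S))\neq G$. Together with~\eqref{eq3}, this proves~\eqref{THM2.1}.
\end{proof}

It remains to compare the bounds in the two theorems.

\begin{proof}[Proof of Theorem~$\ref{THM1}$]
If $f_\varepsilon(n)+1<0$, then both bounds exceed $2^n$. So assume that $f_\varepsilon(n)+1\geq0$, and write $k=\log_2n\geq1$. Then
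\[
\sqrt{n}\geq n^{0.5-\varepsilon}\geq18k^{4.5}+336k^{2.5}.
\]
The last term gives $\sqrt{n}>2^8$, so $k>16$. The term $18k^{4.5}$ now gives $\sqrt{n}>2^{22}$, so $k>44$ and $\ell<k+2<1.05k$. Hence
\[
n^{1/3}>18^{2/3}k^3>6k^3>264k^2>225\ell^2,
\]
and so $\eta(n)<n/9$. Since $f_\varepsilon(n)+1<\sqrt{n}<n/72$, we conclude that
\[
\frac{7n}{8}+\eta(n)<n-\frac{n}{72}<n-f_\varepsilon(n)-1.
\]
Both parts now follow from Theorem~\ref{THM2}.
\end{proof}

\begin{remark}\label{RMK}
The constants $7/8$ and $3/4$ are attained by infinite families of groups. In $G=D_8\times C_2^m$, with $D_8$ dihedral of order $8$, exactly $3n/4$ elements satisfy $g^2=1$. So $G$ has $2^{7n/8}$ inverse-closed subsets $S$, and for each of them $g_\pm\mapsto g_\mp$ is an automorphism of $\HH(G,S)$ outside $G$. In $G=C_2^m$ with $m\geq2$, the group automorphism that swaps two coordinates has $3n/4$ orbits. For each of the $2^{3n/4}$ unions $S$ of these orbits, it is a non-identity automorphism of $\Cay(G,S)$ fixing $1$. These sets are therefore exceptional in Corollary~\ref{CORO} and in parts~\eqref{THM2.2} and~\eqref{THM2.3} of Theorem~\ref{THM2}.
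\end{remark}

\end{document}
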